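\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{inva}{Invariant}
\newtheorem{cor}{Corollary}
\newcommand{\RM}{{\tt Random\-Maker}}
\newcommand{\CM}{{\tt Clever\-Maker}}
\newcommand{\CB}{{\tt Clever\-Breaker}}

\title{The random strategy in Maker-Breaker forest minor games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamaison proved that uniformly random play is asymptotically optimal for Maker in the biased $H$-minor game on $K_n$, except possibly when $H$ is a forest with a component of at least three edges. We show that it is not asymptotically optimal for any of these forests, and that for some of them the random Maker has no sharp threshold. As the largest component of $H$ grows, the bias that she can withstand tends to $n/2$, half of the value for optimal play. This follows from an asymptotically exact result: with bias $(1+\epsilon)n/2$, the smallest order to which Breaker can hold her components is $(1+o(1))/\epsilon$ as $\epsilon\to0$.
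\end{abstract}

\section{Introduction}

In a $(1:b)$ Maker-Breaker game on $K_n$, each round consists of Maker claiming one free edge and Breaker claiming $b$ free edges, until none are left. We write $M$ for Maker's graph. In the $H$-minor game, Maker wins if the fixed graph $H$ is a minor of $M$ at the end.

We call Maker \RM{} if each of her edges is uniformly distributed among the free ones. The prefix {\tt Clever} marks a player who maximizes the probability of winning. A function $f(n)$ is a \emph{sharp threshold} if, for every $\epsilon>0$, Maker's winning probability tends to $1$ for $b=(1-\epsilon)f(n)$ and to $0$ for $b=(1+\epsilon)f(n)$. Following \cite{Lam}, we express this as $b^*_{CC}\approx f(n)$ when \CM{} faces \CB, and as $b^*_{RC}\approx f(n)$ when \RM{} does. The symbol $\sim$ replaces $\approx$ when the two limits are only required for $b=o(f(n))$ and $b=\omega(f(n))$. We write $b^*_{RC}\approx b^*_{CC}$ if the two games have a common sharp threshold.

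Bednarska and \L{}uczak \cite{BL1} discovered that random play loses only a constant factor in the bias when Maker's goal is a fixed subgraph. For spanning structures it loses much more \cite{GS,KK}. Minor games were studied by Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS}. Krivelevich \cite{Kri} showed that random play produces a complete minor of order $\Omega(\sqrt n)$ for $b\le(1-\epsilon)n/2$, while by a result of Bednarska and Pikhurko \cite{BP} Breaker can keep $M$ acyclic for $b\ge n/2$. Lamaison then treated every fixed graph. Let $\tau(H)$ be the largest number of edges in a component of $H$.

\begin{theo}[Lamaison \cite{Lam}]\label{old}
Let $H$ have at least two edges. If $H$ is a forest with $\tau(H)\ge3$, then $b^*_{CC}\approx n\sim b^*_{RC}$ in the $H$-minor game. In all other cases $b^*_{RC}\approx b^*_{CC}$.
\end{theo}

For the exceptional forests, these results place the transition for \RM{} somewhere between $n/2$ and $n$. Let $P_j$ be the path on $j$ vertices. Lamaison also proved that \CB{} wins the $P_{11}$-minor game against \RM{} with high probability (whp) for $b=0.99n$. We know of no later improvement. Our main result covers all the exceptional forests.

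\begin{theo}\label{main}
Let $H$ be a forest with $\tau=\tau(H)\ge3$. In the $H$-minor game between \RM{} and \CB:
\begin{enumerate}[label=(\roman*)]
\item If $H$ contains $K_{1,3}$ or $P_5$, then Breaker wins whp for $b\ge0.95n$.
\item If $H$ contains neither, then Breaker's winning probability is bounded away from $0$ for $b\ge0.95n$, and Maker's is bounded away from $0$ for $b\le(1-\epsilon)n$, for every fixed $\epsilon>0$.
\item There is $c_H>0$ such that Maker wins whp for $b\le(1+c_H)\frac n2$. For $H=K_{1,\tau}$ one can take $c_H=\frac1{300\tau}$.
\item If $\eta>0$ and $\tau\ge\tau_0(\eta)$, then Breaker wins whp for $b\ge\left(1+\frac{1+\eta}{\tau}\right)\frac n2$.
\end{enumerate}
\end{theo}

Thus the factor lost by random play is smaller than $2$ for each of these forests, and tends to $2$ as $\tau\to\infty$. Stars show that the order $1/\tau$ in (iv) is best possible. Parts (i) and (ii), together with Theorem \ref{old}, give a complete answer to the question studied in \cite{Lam}.

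\begin{cor}\label{char}
Let $H$ have at least two edges. In the $H$-minor game, $b^*_{RC}\approx b^*_{CC}$ holds if and only if $H$ contains a cycle or $\tau(H)\le2$. If all components of $H$ are paths and $\tau(H)=3$, then the game between \RM{} and \CB{} has no sharp threshold.
\end{cor}

Part (iv) comes from a result on components. \CM{} can build a component of linear order for any $b\le(1-\epsilon)n$ \cite{BL2}. In contrast, the components of \RM{} can be kept bounded as soon as $b\ge(1+\epsilon)n/2$, and we determine the best bound asymptotically.

\begin{theo}\label{comp}
Let $\eta>0$, and fix $0<\epsilon<\epsilon_0(\eta)$. For $b\le(1+\epsilon)\frac n2$, \RM{} whp creates a component with more than $1/\epsilon$ vertices, against any strategy. For $b\ge(1+\epsilon)\frac n2$, Breaker has a strategy under which whp every component of \RM{} has at most $(1+\eta)/\epsilon$ vertices.
\end{theo}

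Section \ref{smain} contains the proof of Theorem \ref{main}, with part (iv) deduced from Theorem \ref{comp}. The latter is proved in Section \ref{scomp}.

\subsection{Notation}

After $t$ rounds, $M_t$ is Maker's graph and $F_t$ is the set of free edges. An \emph{arc} is an ordered pair of vertices, called its tail and its head. Asymptotic notation in the proofs refers to $n\to\infty$ with all other parameters fixed, and we omit roundings of quantities that grow with $n$. We use the Chernoff, Azuma and bounded differences inequalities in their standard forms \cite{JLR}. Our strategies for Breaker are randomized. This is harmless, since a randomized strategy is a mixture of deterministic ones.

\section{Proof of Theorem \ref{main}}\label{smain}

\subsection{A relaxed game}

Breaker can spend spare moves on uniformly random edges. This makes his later tasks cheaper without changing the distribution of Maker's edges. The following game takes care of the accounting.

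\begin{defi}
For a constant $\alpha>0$, the \emph{$\alpha$-game} is played on $K_n$ for $\alpha n$ rounds. In round $t+1$, Maker claims a uniformly random edge of $F_t$, and then Breaker claims at most $|F_t|/(\alpha n-t)$ free edges. We call this number his \emph{budget}.
\end{defi}

\begin{lemma}\label{relax}
Let $\alpha,\beta>0$ be constants with $2\alpha\beta>1$, and let $b\ge\beta n$. For every strategy of Breaker in the $\alpha$-game, he has a strategy in the $(1:b)$ game against \RM{} such that, under a suitable coupling, Maker's final graph is whp contained in her final graph in the $\alpha$-game.
\end{lemma}

\begin{proof}
Put $T=\binom n2/(b+1)\le n/(2\beta)$. The $(1:b)$ game lasts $\lceil T\rceil<\alpha n$ rounds, and after $t<T$ rounds its set $F'_t$ of free edges has size $(b+1)(T-t)$. Breaker simulates the $\alpha$-game, keeping the following property: given the history of the simulation, $F'_t$ is a uniformly random subset of $F_t$ of that size.

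By this property, Maker's next edge $e$ is uniform in $F_t$, so it can serve as her move in the simulation. Given $e$, the set $F'_t\setminus\{e\}$ is uniform in $F_t\setminus\{e\}$. Let $D$ be Breaker's simulated answer. Then $|D\cap F'_t|$ is hypergeometric with mean at most
\[\frac{|D||F'_t|}{|F_t|}\le(b+1)\frac{T-t}{\alpha n-t}\le\frac{b+1}{2\alpha\beta}.\]
It therefore exceeds $b$ with probability $e^{-\Omega(n)}$, in which case we abandon the coupling. Otherwise Breaker claims $D\cap F'_t$ and completes his move with uniformly random free edges. By symmetry among the edges of $F_{t+1}$, the property is preserved.
\end{proof}

\subsection{Breaker's strategies in (i) and (ii)}

Each of $K_{1,3}$, $P_4$ and $P_5$ is a minor of a graph only if it is a subgraph, and the forests in (ii) contain $P_4$. Since $2\cdot0.53\cdot0.95>1$, Lemma \ref{relax} reduces the statements about Breaker to the next lemma. The star strategy in its proof adapts the one in \cite{Lam}.

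\begin{lemma}\label{small}
Let $\alpha=0.53$. In the $\alpha$-game, Breaker has a strategy under which whp $\Delta(M)\le2$. He has another strategy under which whp $P_5\not\subseteq M$, and $P_4\not\subseteq M$ with probability bounded away from $0$.
\end{lemma}

\begin{proof}
We call these the \emph{path strategy} and the \emph{star strategy}. Let $q=3/4$ for the first and $q=1$ for the second. Fix a graph $\Gamma\subseteq K_n$ with all degrees $qn+o(n)$ such that, for every vertex set $A$, all but $o(n)$ vertices have $q|A|+o(n)$ neighbors in $A$. We take a typical $G(n,3/4)$ and $K_n$, respectively.

Every vertex is either isolated in $M$, a \emph{port}, or \emph{retired}. An edge is \emph{permitted} if it joins two isolated vertices, or if it lies in $\Gamma$ and joins an isolated vertex to a port. The status of the vertices changes as follows.
\begin{itemize}
\item If Maker joins two isolated vertices, both become ports.
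\item Suppose that she claims a permitted edge from an isolated vertex $w$ to a port $v$. In the path strategy $v$ retires, $w$ becomes a port, and the free edges at $v$ are \emph{urgent}. In the star strategy all neighbors of $v$ in $M$ retire, and the free edges from $w$ to ports are urgent.
\item If she claims an edge that is not permitted, we call it an \emph{accident}. Its endpoints and their neighbors in $M$ retire.
\end{itemize}
At most six vertices change status in a round, and the set of permitted edges only shrinks. The free edges that are not permitted form the \emph{backlog}, whose size after $t$ rounds is $Q_t$. Breaker claims as much of the backlog as his budget allows, starting with the urgent edges of the current round. A component without accidents is a path or a star, respectively. If it is non-trivial, it has two ports in the first case and at least one in the second.

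After $t=sn$ rounds, let there be $xn$ isolated vertices, $hn/q$ ports and $yn$ components consisting of one edge. We stop the process if the following fails, and show that whp it does not.

\begin{inva}\label{inv1}
We have $y\le0.21$ and $Q_t\le n^{3/2}$, and there have been at most $\sqrt n$ accidents.
\end{inva}

Counting edges by components gives $s\ge y+\frac23(1-x-2y)$. Since $x\le1-2y$, we get $s+\frac59x\ge\frac59-\frac y9>0.532$. Also, there are at most $(h+o(1))n$ non-trivial components, so $s\ge1-x-h-o(1)$. Hence
\begin{equation}\label{left}
\alpha-s\le\tfrac59x-0.002\qquad\text{and}\qquad\alpha-s\le x+h-0.47+o(1).
\end{equation}
In particular $x>0.003$.

Up to $o(n^2)$, there are $x^2n^2/2$ permitted edges between isolated vertices and $xhn^2$ other permitted edges. In the star strategy, a move of these two kinds adds at most $2hn$ and $(2x+h)n$ edges to the backlog, respectively. In the path strategy the numbers are $(2h+x/2)n+o(n)$ and $(x+h)n+o(n)$, unless an endpoint is one of $o(n)$ exceptional vertices. An accident has probability $o(1)$. So the expected number of edges added, divided by $n$, is up to $o(1)$ at most
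\[\frac{h(3x+h)}{x/2+h}\quad\text{(star)},\qquad\frac{(x/2+h)^2+xh}{x/2+h}\quad\text{(path)}.\]
Both expressions are at most $1.8(x/2+h)$. For the first this is equivalent to $(3x-4h)^2\ge0$, and for the second it follows from $2xh\le(x/2+h)^2$. On the other hand, by \eqref{left} the budget is at least
\begin{equation}\label{budget}
\frac{x(x/2+h)-o(1)}{\alpha-s}\,n\ge1.003\cdot1.8(x/2+h)n.
\end{equation}
Thus the budget exceeds the expected addition by $\Omega(n)$, while the addition is always at most $6n$. By Azuma's inequality, the backlog stays non-empty during $j$ given consecutive rounds, starting from an empty one, with probability $e^{-\Omega(j)}$. It follows that $\mathbb E Q_t=O(n)$, and that whp the backlog is emptied at least once every $\ell=\log^2n$ rounds. As $|F_t|=\Omega(n^2)$, the expected number of accidents is $O(1)$.

If $y\ge0.205$, then $x/2\le0.295<0.3075\le2qy$. Up to $o(n^2)$, there are $x^2n^2/2$ free edges that increase $y$ and at least $2qxyn^2$ that decrease it, so $y$ has negative drift. By Azuma's inequality, whp $y$ never reaches $0.21$. This establishes Invariant \ref{inv1}.

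Next we check that the urgent edges are affordable. In the star strategy there are at most $hn$ of them, so \eqref{budget} suffices. In the path strategy, suppose that $v$ has been a port for more than $\ell$ rounds. Then only $O(\ell)$ backlog edges meet $v$ before Maker's move, so there are at most $\min\{x,3/4\}n+o(n)$ urgent edges. If $x\ge0.85$, the budget is at least $0.76n$ by \eqref{budget}. If $x<0.85$, then \eqref{left} gives $\alpha-s\le x/2+h-0.04$, and the budget is at least $1.03xn$. In both cases Breaker claims all urgent edges at once.

A \emph{cluster} is a connected subgraph of $M$ on at most ten vertices, three of whose edges were claimed within $3\ell$ consecutive rounds. A given edge is claimed in a given round with conditional probability $O(n^{-2})$. The expected number of clusters with $i$ vertices and $j\ge i-1$ edges is therefore $O(n^i\cdot n^{j-2}\ell^2\cdot n^{-2j})=o(1)$. Assume from now on that there is no cluster.

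In the path strategy, suppose that the first three edges at a vertex $v$ are $e_1,e_2,e_3$, in this order. After $e_2$ the vertex $v$ is retired, so $e_3$ follows within $\ell$ rounds. If $e_2$ is an accident, then $e_2$, $e_3$ and the move that put $e_2$ in the backlog lie in a cluster. Otherwise $e_2$ is permitted, and $e_1$ came more than $\ell$ rounds earlier because there is no cluster. But then Breaker claimed all free edges at $v$ right after $e_2$. Both cases are impossible, so $\Delta(M)\le2$.

In the star strategy, an accident within a star or between two stars leaves all their vertices retired. A further edge at these vertices would come within $\ell$ rounds and create a cluster. So a $P_5$ can only arise from an accident $ww'$ between two stars without accidents, where $w$ is a leaf of a star with at least three vertices and $w'$ is not isolated. Let $e$ be the move that put $ww'$ in the backlog. As there is no cluster, neither star changed between $e$ and $ww'$. Hence $e$ retired $w$, and $w'$ was already non-isolated before $e$. Since $ww'$ was permitted then, $w$ was isolated and $w'$ was a port. So $ww'$ was urgent and Breaker claimed it, a contradiction.

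It remains to show that with probability bounded away from $0$ there is no accident, in which case the star strategy leaves a forest of stars. Consider the variant in which Maker draws uniformly from the $p_t=\Omega(n^2)$ permitted edges. All the estimates above hold for it. Hence there is a constant $C$ such that, with probability at least $1/2$ in the variant, Invariant \ref{inv1} holds throughout and $\sum_tQ_t/p_t\le C$. The probability of each such play in the $\alpha$-game is its probability in the variant multiplied by $\prod_t(1+Q_t/p_t)^{-1}\ge e^{-C}$.
\end{proof}

\subsection{Maker's chances in (ii)}

Here $H$ is a subgraph of $v(H)$ disjoint copies of $P_4$. Let $b\le(1-\epsilon)n$, let $\sigma>0$ be small in terms of $\epsilon$, and consider $\sigma n/2\le t\le\sigma n$. Each of Maker's first $\sigma n$ edges meets an earlier one with conditional probability at most $8\sigma$. So whp, for all such $t$, at least $t$ vertices lie in single-edge components of $M_t$.

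Call a vertex \emph{fresh} if it is isolated in $M_t$ and meets at least $(1-\epsilon/4)n$ free edges. At most $tn$ edges have been claimed, so all but $O(t/\epsilon)\le\epsilon n/4$ vertices are fresh. The number of free edges between single-edge components and fresh vertices is thus at least
\[t(1-\epsilon/4)n-t(b+1)\ge\epsilon tn/2=\Omega(n^2).\]
If Maker claims one of them, its fresh endpoint still meets at least $\epsilon n/2$ free edges after Breaker's move. All but $O(1)$ of these complete a $P_4$ that is disjoint from any $v(H)$ copies found earlier. So each of $\sigma n/5$ disjoint pairs of consecutive rounds gives a new copy with conditional probability at least $c/n$, for a constant $c>0$. Maker wins with probability at least $\Pr(\mathrm{Bin}(\sigma n/5,c/n)\ge v(H))-o(1)$, which is bounded away from $0$.

\subsection{Part (iii) for general forests}

For $b\le(1+\epsilon)n/2$ and $t\le(1-4\epsilon)n$ we have
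\begin{equation}\label{free}
|F_t|=\binom n2-t(b+1)\ge\frac{n(n-t)}3.
\end{equation}
Choose $p$ such that $H$ is a minor of the complete binary tree $B_p$ of height $p$. Let $u$ be an integer that is large in terms of $p$. We show that $c_H=\epsilon=e^{-u/4}/4$ works, looking only at the first $(1-4\epsilon)n$ rounds. By \eqref{free}, a given edge is claimed in round $t+1$ with conditional probability at most $\omega_t/n$, where $\omega_t=3/(n-t)$ and $\sum_t\omega_t\le u$.

The idea is that a large tree without a $B_p$ minor has a vertex of high degree or a long path with little attached to it, and random play rarely produces either. Define
\[m_0=1,\qquad\ell_r=4um_r,\qquad\lambda_r=64\ell_r^4u^2,\qquad m_{r+1}=\ell_r\lambda_r,\]
and let $m=m_p$, a polynomial in $u$. We build a forest $G\subseteq M$ by adding each edge of Maker unless it closes a cycle in $G$ or meets a \emph{frozen} component of $G$, meaning one with more than $m$ vertices. All components of $G$ have at most $2m$ vertices.

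An \emph{$\ell$-arm} is a path $x_0\dots x_j$ in $G$, with $j\ge1$, such that after deleting its edges each of $x_0,\dots,x_{j-1}$ lies in a component with at most $\ell$ vertices. It starts at $x_0$ and ends in the arc $(x_{j-1},x_j)$. Non-trivial initial segments of arms are arms.

\begin{lemma}\label{arms}
For each fixed positive integer $\ell$, whp at all times at most $2e^{-u}n$ arcs are the end of an $\ell$-arm of length at least $64\ell^4u^2$.
\end{lemma}

\begin{proof}
First we show that at most $\ell^2$ arms end in a given arc. Fix one of them, $x_0\dots x_j$, and let $X_i$ be the component of $x_i$ after deleting its edges. Any other starts in some $X_i$ with $i<j$. Deleting the edges of this other arm leaves $x_0,\dots,x_i$ connected, so $i<\ell$. This leaves at most $\ell^2$ starting vertices.

For an arc $a$ along an edge of $G$, let $d(a)$ be the greatest length of an arm ending in $a$. Let $g(x)$ be the greatest length of an arm starting at $x$. Both are $0$ if there is no such arm. With $\theta=1/(64\ell^4u)$, put
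\[\Phi=\sum_a\left(e^{\theta d(a)}-1\right),\qquad w(x)=1+\sum_{\substack{a\text{ ends an arm}\\\text{starting at }x}}e^{\theta d(a)}.\]
While $\Phi\le n$, we have $\sum_xw(x)\le n+\ell^2(\Phi+2n)\le4\ell^2n$. The initial segments of a longest arm from $x$ give
\[e^{\theta(g(x)+1)}-1=(e^\theta-1)\sum_{i=0}^{g(x)}e^{\theta i}\le2\theta w(x).\]

Suppose that $xy$ is added to $G$. Every new arm uses $xy$, say from $x$ to $y$. Its part up to $x$, reversed, is an old arm or a single vertex, so it has length at most $g(x)$. Its part from $y$ onwards is also an old arm or a single vertex. Thus arms in this direction raise $d(a)$ by at most $g(x)+1$, and only if $a=(x,y)$ or $a$ ends an old arm starting at $y$. Counting both directions, $\Phi$ grows by at most $4\theta w(x)w(y)$.

While $\Phi\le n$, its expected growth in round $t+1$ is therefore at most $2\theta(4\ell^2n)^2\omega_t/n$, and these bounds add up to at most $n/2$. The increments are bounded because the components are. By Azuma's inequality, whp $\Phi\le n$ throughout. Each arc counted in the lemma contributes at least $e^u-1$ to $\Phi$.
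\end{proof}

Similarly, $\sum_v2^{\deg_G(v)}$ grows in expectation by a factor of at most $1+\omega_t$ in round $t+1$, with bounded increments. So whp it stays below $2e^un$, and at most $e^{-u}n$ vertices reach degree $4u$.

Consider a component of $G$ with maximum degree below $4u$ and with no $\ell_r$-arm of length $\lambda_r$ for any $r<p$. Root it arbitrarily. We claim that for $r\le p$, if the subtree below a vertex $v$ has more than $m_r$ vertices, then it has a $B_r$ minor with $v$ in the branch set of the root. This is clear for $r=0$. Assume it for $r$, and suppose that the subtree below $v$ has no such $B_{r+1}$ minor. Then each of its vertices has at most one child whose subtree has more than $m_r$ vertices. Walk from $v$ to a leaf, always choosing a child with the largest subtree. Each vertex of this walk, together with the subtrees of its other children, accounts for at most $\ell_r$ vertices. So the reversed walk, if non-trivial, is an $\ell_r$-arm. It has at most $\lambda_r$ vertices, and the subtree below $v$ has at most $m_{r+1}$. This proves the claim.

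Consequently, as long as $G$ has no $B_p$ minor, there are at most $(2p+1)e^{-u}n$ frozen components. They cover at most $\varphi n$ vertices, where $\varphi=2m(2p+1)e^{-u}$. The edge of round $t+1$ is then rejected with probability at most $(\varphi n+2m)\omega_t$, so whp at most $2u\varphi n$ edges are rejected in this period. If the minor never appears, then
\[(1-e^{-u/4}-2u\varphi)n\le e(G)\le\left(1-\frac1{2m}\right)n.\]
This is false for large $u$, since $m$ is a polynomial in $u$.

\subsection{Stars and part (iv)}

Let $b\le(1+\epsilon)n/2$ and fix $s<1/(1+\epsilon)$. There are $\Omega(n^2)$ free edges during the first $sn$ rounds. As in \cite{Kri}, any $j$ given edges then belong to $M_{sn}$ with probability $O(n^{-j})$, so the expected number of cycles of each fixed length is bounded. At most $n/j$ components contain a cycle longer than $j$. Hence
\begin{equation}\label{cycles}
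\text{whp only $o(n)$ components of $M_{sn}$ contain a cycle.}
\end{equation}

Now let $H=K_{1,\tau}$ and $\epsilon=1/(300\tau)$. Define the \emph{excess} of a graph as $\sum_v\max\{\deg(v)-2,0\}$. Suppose that $0.9n\le t\le0.95n$ and that $M_t$ has excess below $0.01n$. Then at most $2(n-t)+0.01n\le2.2(n-t)$ vertices have degree below $2$, and they span at most $0.242n(n-t)$ pairs. By \eqref{free}, the next edge increases the excess with probability at least $1/4$. So whp $M'=M_{(1-2\epsilon)n}$ has excess at least $0.01n$.

Suppose that $M'$ has no $K_{1,\tau}$ minor. Then its degrees are below $\tau$, and its subtrees have fewer than $\tau$ leaves. Each component has at most $\tau^3$ vertices of degree at least $3$. Otherwise we could choose $\tau$ of them at pairwise distance at least $3$, and extend their disjoint stars to a spanning tree with more than $\tau$ leaves. So each component $C$ has bounded excess, and $e(C)-v(C)$ is bounded too. By \eqref{cycles}, the components with cycles have total excess $o(n)$, and there are $2\epsilon n+o(n)$ tree components. Each of the latter has excess below $\tau$. This gives $0.01n\le2\epsilon\tau n+o(n)$, a contradiction, and (iii) is proved.

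For (iv), apply Theorem \ref{comp} with $\epsilon=(1+\eta)/\tau$. Breaker whp holds every component of $M$ to $\tau$ vertices, while $H$ has a component with $\tau+1$ vertices.

\section{Proof of Theorem \ref{comp}}\label{scomp}

For the lower bound, fix $1-\epsilon<s<1/(1+\epsilon)$. If all components of $M_{sn}$ had at most $1/\epsilon$ vertices, then \eqref{cycles} would give $sn\le(1-\epsilon)n+o(n)$, which is false.

For the upper bound, let $0<\eta<1/10$ and let $k$ be a hundredth power that is large in terms of $\eta$. Put
\begin{gather*}
\zeta=\frac\eta{4k},\qquad\alpha=1-\frac1k-4\zeta,\qquad K=(1+\eta)k,\\
K_1=k^{0.99},\quad K_0=k^{0.97},\quad J=k^{0.9},\quad L=k^{0.1},\quad\delta=k^{-0.48}.
\end{gather*}
We give a strategy in the $\alpha$-game that whp holds all components to $K+7K_1\le(1+2\eta)k$ vertices. By Lemma \ref{relax}, the same is then possible for $b\ge(1+\frac{1+2\eta}k)\frac n2$. Taking the least hundredth power $k\ge(1+2\eta)/\epsilon$ and rescaling $\eta$ proves the theorem.

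Here is the plan. Breaker orients $K_n$ at random. When Maker claims an arc, he claims the other arcs leaving its tail, about $n/2$ in number. Maker's graph then grows like a random mapping, or like the additive coalescent \cite{Pit}. With the rest of his budget he removes the outgoing arcs of $n/k$ large trees, which become the seeds of the final components. He then redirects the other large trees towards a set $R$ that is shared equally among the seeds. This costs nothing extra: when a small tree attaches to a large one, he spares the arcs from the small tree to $R$ and claims as many arcs of the large tree instead. The few components that still grow too much are cut off from the board.

\subsection{Continuous time}\label{clocks}

Breaker orients the edges independently and uniformly. Give the edges independent times with a common continuous distribution, and let Maker scan them in order of time, claiming those that are free. This is the permutation description of \RM{} from \cite{GS}. Each of her moves is uniform among the free edges, even given the times of the edges scanned up to her previous move. So Breaker may use the times scanned so far, since he can sample them himself from their conditional distribution.

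Let $U=1/\zeta$, and let the times have density $2/(n+2U)$ on $[0,U]$. We say that an arc \emph{rings} when the edge with that orientation is scanned. Compare this with the \emph{Poisson model}, in which each of the $n^2$ arcs of $V\times V$, where $V=V(K_n)$, rings according to an independent Poisson process of rate $1/n$. The rings in $[0,U]$ are distributed as in the Poisson model, conditioned on no loop ringing and no unordered pair ringing twice. This event has probability $e^{-U-U^2}+o(1)$. So any statement about the rings that holds whp in the Poisson model holds whp in the game. We work in the Poisson model, and return to edges at the end of the proof.

\subsection{An ideal process}

We define a growing digraph $G$ from the rings. Initially every vertex $v$ is \emph{active} and owns the $n$ arcs of $\{v\}\times V$. An arc is \emph{live} if its owner is active, and \emph{dead} otherwise or if it has been discarded. When a live arc rings, it is added to $G$, and its owner \emph{fires} and becomes inactive. Let $u_1=\log(1/\delta)$ and $u_2=u_1+20/\eta$.

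\begin{itemize}
\item Nothing else happens until time $u_1$. At that time, every active vertex $v$ is the root of a tree component directed towards $v$. Let $T_v$ be its vertex set at that time. Call the root $v$ \emph{big} if $|T_v|\ge J$, and \emph{small} otherwise.
\item At each of $n/k$ equally spaced times in $(u_1,u_2]$, the first active big root becomes inactive and is called a \emph{seed}. For each seed $z$ fix $R_z\subseteq T_z$ of size $J$. Let $R$ be the union of these sets, so $|R|=n/L$.
\item After time $u_2$, suppose that a small root $v$ fires into $T_z$, where $z$ is an active big root that has received fewer than $L$ \emph{donations}. Then $z$ receives a donation: it discards $n/L$ of its arcs in $\{z\}\times V$, and becomes the owner of $\{v\}\times R$.
\end{itemize}

Each firing and each creation of a seed kills exactly $n$ arcs, and dead arcs stay dead. An arc of $G$ is \emph{inherited} if it was obtained by a donation, and \emph{original} otherwise. The original arcs form a digraph $G^\circ$ with out-degrees at most $1$, whose components we call \emph{pieces}. Each piece has at most one sink. The tails of the arcs owned by an active vertex lie in the piece of which it is the sink. An inherited arc leads from a piece whose sink has fired to a piece whose sink is a seed. Hence at most one inherited arc leaves each piece, none leaves the piece of a seed, and
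\begin{equation}\label{tail}
\text{a component of $G$ containing the tail of a live arc has no inherited arcs.}
\end{equation}

\begin{lemma}\label{ideal}
Whp all seeds can be created, and there is a set $W$ of at most $k^{-10}n$ vertices such that, at time $U$, the components of $G^\circ-W$ have at most $K_1$ vertices and those of $G-W$ have at most $K$ vertices.
\end{lemma}

\begin{proof}
Call a number \emph{tiny} if it is at most $\exp(-k^c)$ for an absolute constant $c>0$, once $k$ is large in terms of $\eta$. Let $\kappa=e^{-20/\eta}$ and $s=1-\delta$.

By time $u_1$, each vertex has independently fired with probability $s$, to a uniform head. The expected number of tree components with $j$ vertices is
\[\binom njj^{j-1}\delta\left(\frac sn\right)^{j-1}\left(1-\frac{sj}n\right)^{n-j}=(\delta p_j+o(1))n,\qquad p_j=\frac{e^{-sj}(sj)^{j-1}}{j!},\]
and their number is concentrated by bounded differences. The $p_j$ form the Borel distribution, whose mean is $1/\delta$, so $\sum_jj\delta p_j=1$. Stirling's formula gives $p_j\le j^{-3/2}e^{-\delta^2j/2}$. Let $W_0$ be the set of vertices that do not lie in a tree component with at most $K_0$ vertices. Since $\delta^2K_0=k^{0.01}$, whp $|W_0|/n$ is tiny. Since $\sum_{j<J}j\delta p_j\le2k^{-0.03}$, whp the trees of the big roots outside $W_0$ cover at least $0.7n$ vertices. Since $p_1>1/e$, whp there are at least $\delta n/3$ small roots. Condition on such a state at time $u_1$.

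Each root independently has no outgoing ring in $(u_1,u_2]$ with probability $\kappa$. So whp this holds for at least $\kappa n/(2K_0)>n/k$ big roots, and the seeds can be created. It also holds whp for at least $\kappa\delta n/4$ small roots.

Call a big root $z$ \emph{slow} if fewer than $L$ small roots fire into $T_z$ during $(u_2,u_2+\frac12]$. Given the state at time $u_2$, the number of these firings is binomial with mean at least $\kappa\delta J(1-e^{-1/2})/4\ge k^{0.4}$. By Chernoff's inequality and bounded differences, whp the slow roots are a tiny fraction of $V$. A big root that is not slow cannot fire an original arc after time $u_2+\frac12$.

Let $G^*$ consist of $G$ at time $u_1$ and the following arcs. For a small root, take its first outgoing ring. For a big root, take its first outgoing ring if this occurs by time $u_2$, and otherwise take all its outgoing rings in $(u_2,u_2+\frac12]$. Then $G^*$ contains every original arc whose tail is not slow. Different roots choose their arcs in $G^*$ independently. A given head is chosen with probability at most $1/n$ by a small root, and at most $(1-\kappa/2)/n$ by a big root.

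Call $x\notin W_0$ \emph{heavy} if more than $K_1$ vertices can reach $x$ in $G^*-W_0$. To test this, first discover the tree that contained $x$ at time $u_1$. At each step, process one discovered vertex $y$ by discovering $T_v$ for every new root $v\notin W_0$ with $(v,y)\in G^*$. We perform at most $K_1$ steps, so earlier negative answers change the probabilities by a factor $1+o(1)$. The number of vertices discovered in a step is thus dominated by a sum of independent variables in $[0,K_0]$, with total mean at most $1-0.35\kappa+o(1)\le1-\kappa/3$. If $x$ is heavy, the $K_1$ steps discover at least $K_1-K_0$ new vertices. By Chernoff's inequality this has probability at most $\gamma=\exp(-\kappa^2K_1/(100K_0))$, which is tiny.

For fixed $j$, the explorations from $j$ uniformly random vertices meet with probability $o(1)$. So all $j$ vertices are heavy with probability at most $\gamma^j+o(1)$. By Markov's inequality, there are more than $2\gamma n$ heavy vertices with probability at most $2^{-j}+o(1)$. As $j$ is arbitrary, whp this does not happen.

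Let $W_1$ consist of $W_0$, the slow roots and the heavy vertices. Each component of $G^\circ-W_1$ lies in $G^*-W_0$ and has a vertex that all its vertices can reach. Hence it has at most $K_1$ vertices. In particular, at most $|W_1|$ pieces have more than $K_1$ vertices. Call these pieces \emph{large}.

The heads of the inherited arcs play no role in the rules of the process. So, given $G^\circ$, the sets $R_z$ and the tails of the inherited arcs, these heads are independent and uniform in $R$. Let the \emph{load} of a seed $z$ be the total order of the pieces that are not large and send an inherited arc to $R_z$. It is a sum of independent variables in $[0,K_1]$, with mean at most $nJ/|R|=k$. It therefore exceeds $(1+\eta/2)k$ with tiny probability. Call $z$ \emph{bad} if this happens, or if its component in $G$ contains a large piece. By bounded differences and the bound on $|W_1|$, whp the bad seeds are a tiny fraction of $V$.

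Let $W$ be the union of $W_1$ and the sets $R_z$ for bad $z$. Then $|W|/n$ is tiny. A component of $G-W$ without inherited arcs has at most $K_1$ vertices. Any other component meets $R_z$ for a seed $z$ that is not bad, so it has at most $K_1+(1+\eta/2)k\le K$ vertices.
\end{proof}

\subsection{Breaker's strategy}

Initially all arcs are \emph{open}. When an open arc rings, a round takes place: the arc is closed and added to $M$, and then Breaker closes some further arcs.

An arc is \emph{permitted} if it is live and has no endpoint in a doomed component of $M$, as defined next. An edge of Maker is \emph{regular} if it was permitted when it rang, and is an \emph{accident} otherwise. Regular edges belong to $G$. The \emph{width} of a component of $M$ is the largest order of a connected subgraph of it whose edges are regular and original. A component is \emph{doomed} if it contains an accident, has more than $K+K_1$ vertices, or has width more than $2K_1$.

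Let $N_t=\alpha n-t+\zeta n$. In round $t+1$, Breaker does the following:
\begin{itemize}
\item If Maker's edge is regular, he closes the $n$ arcs that have just died.
\item The remaining open arcs that are not permitted form the \emph{backlog}. He closes its $\zeta n^2/N_t$ oldest arcs, or all of them if there are fewer.
\end{itemize}
In particular, permitted arcs are always open.

By \eqref{tail}, if a component of $M$ without accidents contains the tail of a live arc, then its order equals its width. A regular edge joins components that are not doomed, and the one containing its tail has at most $2K_1$ vertices. Therefore:
\begin{equation}\label{sizes}
\parbox{0.85\linewidth}{a component without accidents has at most $K+3K_1$ vertices, and at most $4K_1$ if it contains the tail of a live arc.}
\end{equation}
Let $Y$ be the union of the components that are doomed, have more than $K$ vertices, or have width more than $K_1$. By the same reasoning, a regular edge that avoids $Y$ does not create a doomed component.

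Divide $[0,U]$ into \emph{slots} of length $\xi=n^{-3/4}$. We claim that whp the following holds until round $\alpha n$.

\begin{inva}\label{inv2}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every component of $M$ has at most $K+7K_1\le2k$ vertices.
\item $|Y|\le k^{-8}n$.
\item An arc entering the backlog during a slot is closed by the end of the next slot.
\end{enumerate}
\end{inva}

Stop the process at the first failure. We show that whp none of the three conditions is the first to fail.

An \emph{alarm} is the creation of a seed, a firing that is not a regular edge, or an edge of Maker that produces a doomed component. Arcs enter the backlog only at alarms. The \emph{site} of an alarm consists of the tails of the arcs that die and the vertices of the doomed component produced, if any. It has $O(1)$ vertices and meets every arc that the alarm adds to the backlog. The creation of a seed adds at most $n$ arcs, and any other alarm adds at most $5kn$.

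\emph{Condition (c).} Whp every slot contains at most $2n\xi$ rings, and it contains at most $\zeta n\xi/5+1$ creations of seeds. So while (c) holds, the backlog has $O(n^2\xi)$ arcs and accidents occur at rate $O(n^{1/4})$. Whp there are at most $\sqrt n$ accidents in total.

Every alarm other than the creation of a seed is an accident or the ring of an arc meeting $Y$. By (b), these occur at rate at most $(2k^{-8}+o(1))n$, so whp every slot contains at most $3k^{-8}n\xi$ of them. It follows that fewer than $\zeta n^2\xi/4$ arcs enter the backlog in each slot. It also follows that at most $3k^{-8}nU\le k^{-6}n$ firings are not regular edges. After $t$ rounds, the number of permitted arcs is thus at least
\begin{equation}\label{open}
\left(n-t-\frac nk-k^{-6}n\right)n-2k^{-8}n^2\ge(\alpha n-t+3\zeta n)n.
\end{equation}
Rounds therefore occur at rate at least $N_t+2\zeta n\ge3\zeta n$, which whp is enough to reach round $\alpha n$ before time $U$. Moreover, whp every slot that starts after $t$ rounds and ends before the process stops contains at least $N_t\xi/2$ rounds. In those rounds Breaker can close at least $\zeta n^2\xi/2$ arcs of the backlog, more than entered it in the previous slot. So (c) does not fail first.

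\emph{Condition (b).} A component without accidents is a connected subgraph of $G$. By Lemma \ref{ideal}, every component in $Y$ contains an accident or meets $W$. Hence, as long as (a) holds, $|Y|\le2k(k^{-10}n+\sqrt n)<k^{-8}n$.

\emph{Condition (a).} After an alarm, the arcs touching the components of $M$ that meet its site ring at total rate $O(1)$. There are $O(n)$ alarms in expectation, and $n\xi^2=o(1)$. So whp
\begin{equation}\label{quiet}
\parbox{0.85\linewidth}{within time $4\xi$ after any alarm, at most one edge of Maker touches a component meeting its site.}
\end{equation}
An accident meets the site of the alarm that put it in the backlog, which by (c) occurred at most $2\xi$ earlier. Its component is doomed, so all arcs touching that component are closed within a further $2\xi$. By \eqref{quiet}, this component never receives another edge. Hence every accident $(v,w)$ joins components without accidents, or lies inside one.

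We claim that just before the accident, the component of $v$ has at most $4K_1$ vertices. If $(v,w)$ is live, this is \eqref{sizes}. Otherwise $(v,w)$ died at most $2\xi$ earlier. It did not die through a regular edge, since Breaker would have closed it at once. So it died at an alarm whose site contains $v$, and just before that alarm \eqref{sizes} applied. The alarm itself added no edge to the component of $v$, because that edge would have been an accident. By \eqref{quiet}, no edge has been added since. This proves the claim. By \eqref{sizes}, the accident creates a component with at most $K+7K_1$ vertices, and Invariant \ref{inv2} is established.

\medskip
Finally we return to the game of Section \ref{clocks}, where closing an arc means claiming the corresponding edge if it is free and has that orientation. We must check that Breaker respects his budget. The sets of open arcs are determined by the rings in $[0,U]$. Given these rings, the edges that do not ring have independent uniform orientations.

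In round $t+1$, Breaker closes at most $n+\zeta n^2/N_t\le2n$ arcs. They are covered by $O(n^{1/4})$ vertices, and whp every vertex is in at most $\log n$ rings, so only $o(n)$ of these arcs lie on edges that ring. By Chernoff's inequality, whp for every $t$ he claims at most
\[\frac n2\left(1+\frac{\zeta n}{N_t}\right)+o(n)\]
edges. In the same way, \eqref{open} gives $|F_t|\ge(\alpha n-t+2\zeta n)n/2$ for every $t$ whp. His budget is then at least $\frac n2(1+2\zeta n/N_t)$, which suffices because $N_t\le n$. In the exceptional event that the budget would be exceeded, or that time $U$ is reached, he stops claiming edges. This completes the proof of Theorem \ref{comp}.

\section{Concluding remarks}

As observed in \cite{Lam}, the minor and subgraph games coincide when $H$ is a path or a subdivision of $K_{1,3}$. So Corollary \ref{char} shows that $b^*_{RC}\approx b^*_{CC}$ fails in the $H$-subgraph game for every such $H$ with at least three edges. This was previously known for those containing a path with ten edges.

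We have not located the transition exactly for any single forest with $\tau(H)\ge3$, and the constant $0.95$ has not been optimized. By Theorem \ref{main}(ii), a full description would need two constants in general: one where Maker stops winning whp, and one where Breaker starts to. It would be interesting to know whether they coincide for any of these forests, for instance for $K_{1,3}$.

\end{document}
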